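\documentclass[a4paper]{amsproc}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\Gml}{\mathbb G_{\mathrm{m,log}}}
\newcommand{\Gb}{\overline{\mathbb G}}
\newcommand{\ol}{\overline}
\newcommand{\cO}{\mathcal O}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\cExt}{\mathcal{E}xt}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title[Extending tamely ramified 1-motives]{Extending tamely ramified 1-motives over log regular schemes}
\author{Claude}
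\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhao proved that tamely ramified strict 1-motives over a complete discrete valuation field are equivalent to k\'et log 1-motives over its valuation ring. We remove strictness, by allowing a log abelian variety in weight $-1$, and we replace the valuation ring by an arbitrary log regular scheme. We also prove that, over any locally noetherian fs log scheme, the Kummer flat topology gives the same objects as the Kummer \'etale topology. Hence tameness cannot be removed. This gives negative answers to a question of Zhao and to an expectation of Kato.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Notation and conventions}
Log schemes and their fiber products are fs, and base log schemes are locally noetherian. On the category $(\mathrm{fs}/S)$ we use the strict \'etale (\'et), Kummer \'etale (k\'et) and Kummer flat (kfl) topologies. Representable functors and $\Gml\colon V\mapsto\Gamma(V,M_V^{\gp})$ are kfl sheaves \cite[\S3]{kat2}. We put $\ol M=M/\cO^\times$. The quotient $\Gb=\Gml/\Gm$ is taken in the \emph{\'etale} topology and written additively, and $a\le b$ means $b-a\in\ol M$.

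The open locus where the log structure of $V$ is trivial is $V^\circ$. For a sheaf $F$ on $(\mathrm{fs}/S)$, we write $F^\circ$ for its restriction to $S^\circ$-schemes with trivial log structure. The two notations agree on representable sheaves. The functor $F\mapsto F^\circ$ preserves fiber products and epimorphisms of \'etale sheaves.

Given a chart $P\to M_S$ with $P$ sharp, we put $S_{1/n}=S\times_{\Spec\Z[P]}\Spec\Z[\frac1nP]$. If $S=\Spec R$ with $(R,\mathfrak m)$ local, then $S_m=\Spec R/\mathfrak m^{m+1}$ and $\hat S=\Spec\hat R$ carry the induced log structures.

We use the following facts about a log regular scheme $V$, with $j\colon V^\circ\hookrightarrow V$ \cite[4.1, 7.3, 8.2, 11.6]{kat1}. It is normal, $M_V=\cO_V\cap j_*\cO^\times$, and $M_V^{\gp}=j_*\cO^\times$. Log smooth $V$-schemes are log regular. For a geometric point $v$ and a face $F$ of $\ol M_v$, some generization $v'$ of $v$ has $\ol M_{v'}=\ol M_v/F$.

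\section{Introduction}\label{sec1}
Following Deligne \cite{del}, a 1-motive over a scheme $U$ is a complex $M_U=[Y_U\to G_U]$, where $Y_U$ is a lattice and $G_U$ is an extension of an abelian scheme $A_U$ by a torus $T_U$. When $U$ is open in a larger scheme $S$, the 1-motive usually degenerates along $S\setminus U$. One then looks for a logarithmic object over $S$ which extends it.

Let $S$ be the spectrum of a complete discrete valuation ring with fraction field $K$. Zhao \cite[Thm.~1.1]{zha1} showed that k\'et log 1-motives over $S$ are equivalent to the 1-motives over $K$ that are tamely ramified and strict. Here strict means that the semi-abelian part has potentially good reduction. He asked whether log abelian varieties can be treated in the k\'et and kfl topologies \cite[\S1]{zha1}, and whether every strict 1-motive extends to a kfl log 1-motive \cite[Rmk.~3.2]{zha1}. The acknowledgement of \cite{zha1} reports Kato's related expectation that every abelian variety over $K$ extends uniquely to a kfl log abelian variety.

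We determine exactly which 1-motives extend, in both topologies and in every dimension. A \emph{generalized $\tau$ log 1-motive} is a complex $[Y\to E]$ of $\tau$-sheaves, where $Y$ is $\tau$-locally a lattice and $E$ is $\tau$-locally an extension of a log abelian variety by a log torus. Definition \ref{defn:gen} gives the precise form. If the log abelian variety is an abelian scheme, one gets the objects of \cite{zha1}.

\begin{defn}\label{defn:tame}
Let $S$ be log regular and $U=S^\circ$. A 1-motive $M_U$ is \textbf{tamely ramified} if, k\'et locally on $S$, the lattice $Y_U$ extends to a lattice, $T_U$ extends to a torus, and $A_U$ extends to a semi-abelian scheme. It is moreover \textbf{strict} if this semi-abelian scheme is an abelian scheme.
\end{defn}

Over a complete discrete valuation ring these are the notions of \cite{zha1}.

\begin{thm}[See also Theorem \ref{thm:main}]\label{thm1.1}
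Let $S$ be a log regular scheme, let $U=S^\circ$, and let $\tau$ be k\'et or kfl. Then $M\mapsto M^\circ$ is an equivalence from the category of generalized $\tau$ log 1-motives over $S$ to the category of tamely ramified 1-motives over $U$. The $\tau$ log 1-motives of \cite{zha1} correspond to the strict ones.
\end{thm}

The kfl case follows from a descent theorem which needs no regularity.

\begin{thm}[See also Theorem \ref{thm:kfl}]\label{thm1.2}
Over any locally noetherian fs log scheme, every kfl log abelian variety is a k\'et log abelian variety, and every generalized kfl log 1-motive is a generalized k\'et log 1-motive.
\end{thm}

\begin{cor}\label{cor1.1}
Let $\tau$ be k\'et or kfl.
\begin{enumerate}[(1)]
\item Let $S$ be a Dedekind scheme with the log structure defined by a dense open $U$. A 1-motive $M_U$ extends to a generalized $\tau$ log 1-motive if and only if, for each $s\in S\setminus U$, wild inertia at $s$ acts trivially on $T_\ell(M_U)$ for one (equivalently, every) prime $\ell$ invertible at $s$.
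\item Let $S$ be smooth over a field of characteristic $0$, with the log structure of a normal crossings divisor. Then every 1-motive over $S^\circ$ extends uniquely to a generalized $\tau$ log 1-motive.
\item Over every complete discrete valuation field of positive residue characteristic, some abelian variety with potentially good reduction extends neither to a kfl log 1-motive nor to a kfl log abelian variety.
\end{enumerate}
\end{cor}

We now describe the earlier work on which we build. Log abelian varieties are due to Kajiwara, Kato and Nakayama, and we use their theorems on algebraization, moduli and duality \cite{kkn6,kkn7,kknd}. Over a complete discrete valuation ring, the equivalence between log abelian varieties and semi-stable abelian varieties is theirs (\cite[13.4]{kkn4}, \cite{kkn6}). They point out the interest of log semi-abelian varieties in \cite[Rmk.~2.5]{kkn7}. Over higher-dimensional bases, Inoue \cite{ino} has expressed the degeneration theory of \cite{fc} through log 1-motives. The idea of deducing a N\'eron mapping property from the extension of $\Gml$-torsors comes from the work of Holmes, Molcho, Orecchia and Poiret on log Jacobians \cite{hmop}.

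For finite locally constant sheaves, the analogue of Theorem \ref{thm1.2} is due to Kato; see its use in \cite[Cor.~3.1]{zha2}. That case already suffices for the example in Corollary \ref{cor1.1}\,(3). Theorem \ref{thm1.2} says more: the kfl topology gives no new objects at all, even over a non-reduced base.

Section \ref{sec2} contains the definitions and the results that we quote. Theorem \ref{thm1.2} is proved in Section \ref{sec3}, Theorem \ref{thm1.1} in Section \ref{sec4}, and Corollary \ref{cor1.1} in Section \ref{sec5}.

\section{Generalized log 1-motives}\label{sec2}
\subsection{Log abelian varieties}
For a torus $T$ with character lattice $X$, put $T_{\log}=\cHom(X,\Gml)$. If $G$ is an extension of an abelian scheme $B$ by $T$, let $G_{\log}$ be its push-out along $T\to T_{\log}$. A \textbf{log 1-motive} is a complex $N=[Y\to G_{\log}]$ with $Y$ a lattice. It has a pairing $\langle\,,\rangle\colon X\times Y\to\Gb$ and a dual $N^*$. Homomorphisms $G_{\log}\to G'_{\log}$ correspond bijectively to homomorphisms $G\to G'$ \cite[Prop.~2.5]{kkn2}.

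A \textbf{polarization} of $N$ is a morphism $N\to N^*$ with the following properties \cite[2.8]{kkn2}. It induces a polarization of $B$. Its lattice component $\varphi\colon Y\to X$ is injective with finite cokernel, and induces its torus component. Finally, $\langle\varphi(y),y\rangle\in\ol M_s\setminus\{0\}$ for all geometric points $s$ and all $y\ne0$.

A \textbf{log abelian variety} \cite[4.1]{kkn2} is an \'etale sheaf $A$ of abelian groups satisfying three conditions. Its geometric fibers come from polarizable log 1-motives, as in (A2) below. Its diagonal is represented by finite morphisms. Finally, \'etale locally there is an exact sequence
\begin{equation}\label{eq:lav}
0\to G\to A\to Q\to0,\qquad Q=\cHom(\ol X,\Gb)^{(\ol Y)}/\ol Y .
\end{equation}
Here $G$ is a semi-abelian scheme. The sheaves $\ol X,\ol Y$ are the quotients of constant lattices $X,Y$ by the kernels of an admissible pairing $X\times Y\to\Gb$. The superscript selects the \textbf{bounded} homomorphisms $\psi$: at each geometric point and for each $x$, there are $y,y'$ with $\langle x,y\rangle\le\psi(x)\le\langle x,y'\rangle$. A polarization of $A$ is a symmetric biextension of $(A,A)$ by $\Gml$ which induces polarizations on the geometric fibers.

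\emph{In this paper log abelian varieties are assumed \'etale locally polarizable.} We quote the following results.

\begin{enumerate}
\item[(A1)] $A$ is a kfl sheaf \cite[Thm.~1.1]{zha2}. If $n$ is invertible on the base, then $A[n]$ is k\'et locally a finite constant sheaf \cite[Prop.~18.1]{kkn4}.

\item[(A2)] The functor $[Y\to G_{\log}]\mapsto G_{\log}^{(Y)}/Y$, where $G_{\log}^{(Y)}$ is the bounded part, is an equivalence from locally polarizable log 1-motives to log abelian varieties of locally constant toric rank. Polarizations correspond to polarizations. See \cite[3.4, 4.6, 7.4, 7.5]{kkn2} and \cite[1.2, 1.3]{kkn5}.

\item[(A3)] Let $W=\varprojlim W_i$ be a filtered limit of quasi-compact quasi-separated log schemes with strict affine transition maps. Every polarized log abelian variety over $W$ comes from some $W_i$, and groups of homomorphisms commute with this limit. See \cite[Prop.~9.2]{kkn4}, \cite[Prop.~2.6]{kkn7} and \cite[3.6]{kknd}.

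\item[(A4)] Let $S$ be the spectrum of a complete noetherian local ring, with an fs log structure. Then $A\mapsto(A_{S_m})_m$ is an equivalence from polarizable log abelian varieties to the compatible systems which admit a compatible system of polarizations \cite[Thm.~6.1]{kkn6}.

\item[(A5)] Fix $g\ge1$, $n\ge3$ and an admissible fan. The functor of $g$-dimensional principally polarized log abelian varieties, with level $n$ structure and local monodromies in that fan, is represented by a proper algebraic space $\mathcal M$ over $\Z[1/n]$ with an fs log structure. The open subspace $\mathcal M^\circ$ is the usual moduli space of abelian schemes with these structures \cite[Thms.~1.7, 1.8]{kkn7}.

\item[(A6)] One has $\cExt^1(A,\Gml)(V)=\Ext^1(A_V,\Gml)$. There is a canonical map
$$\cExt^1(A,\Gml)\to\cHom(\ol Y,\Gb)/\ol X,$$
and the dual $A^*$ is the inverse image of the bounded part. It is a log abelian variety, and $A^{**}=A$. See \cite[1.6, 2.7]{kkn5} and \cite[3.1, 3.5, 3.10, 3.11, 4.1]{kknd}.
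\end{enumerate}

\begin{lem}\label{lem:summand}
The image of an idempotent endomorphism $e$ of a log abelian variety $A$ is a log abelian variety.
\end{lem}
\begin{proof}
The endomorphism $e$ acts on the sequence \eqref{eq:lav}, and its action on $Q$ comes from adjoint endomorphisms of $\ol X$ and $\ol Y$ \cite[9.2, Thm.~7.6]{kkn2}. So the sequence and the pairing split as direct sums. A direct summand of a semi-abelian scheme is semi-abelian. Admissibility is the non-degeneracy of certain real pairings attached to faces \cite[7.1]{kkn2}, so it passes to orthogonal summands.

The diagonal of $eA$ is a base change of that of $A$. By (A2), the geometric fibers of $eA$ come from direct summands of log 1-motives. A polarization of a log 1-motive restricts to one on a direct summand. Hence a polarization of $A$ restricts to one of $eA$.
\end{proof}

\begin{lem}\label{lem:approx}
Let $S=\Spec R$ with $R$ excellent and strictly henselian. Let $W$ be a log scheme of finite type over $S$, and $C$ a log abelian variety over $W$. Suppose that $C\times_S\hat S$ is isomorphic to the pull-back of a log abelian variety over $\hat S$. Then $C$ is isomorphic to the pull-back of a log abelian variety over $S$. If the first isomorphism respects a given descent datum on $C$ for $W\to S$, then the second can be chosen to respect it.
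\end{lem}
\begin{proof}
By Popescu's theorem \cite{pop}, $\hat R$ is a filtered colimit of smooth $R$-algebras. By (A3), the log abelian variety, the isomorphism and the compatibility all exist over one of them, say $R'$. The map from $R'$ to the residue field of $\hat R$ lifts to an $R$-algebra map $R'\to R$, since $R$ is henselian. Pull back along this map.
\end{proof}

\subsection{Generalized log 1-motives}
\begin{defn}\label{defn:gen}
Let $\tau$ be \'et, k\'et or kfl. A \textbf{$\tau$ lattice} (resp. \textbf{$\tau$ log abelian variety}) is a $\tau$-sheaf which is $\tau$-locally a lattice (resp. a log abelian variety). A \textbf{generalized $\tau$ log 1-motive} is a complex $M=[Y\to E]$ of $\tau$-sheaves in degrees $-1$ and $0$, where $Y$ is a $\tau$ lattice and $E$ fits into an exact sequence of $\tau$-sheaves
\begin{equation}\label{eq:E}
0\to T_{\log}\to E\to A\to0,\qquad T_{\log}=\cHom(X,\Gml),
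\end{equation}
with $X$ a $\tau$ lattice and $A$ a $\tau$ log abelian variety. Morphisms are morphisms of complexes.
\end{defn}

\begin{lem}\label{lem:top}
Let $T$ be a torus and $A$ a log abelian variety. The extensions of $A$ by $T_{\log}$ are the same in the three topologies.
\end{lem}
\begin{proof}
Kato's logarithmic Hilbert 90 says that k\'et and kfl torsors under $\Gml$ are \'etale locally trivial (\cite[Thm.~5.1]{kat2}, \cite[Prop.~3.4]{kknd}). Hence a k\'et or kfl extension is exact for the \'etale topology.

Conversely, let $E$ be an \'etale extension. The fiber of $E$ over any section of $A$ is \'etale locally isomorphic to $T_{\log}$, so it is a kfl sheaf. Since $A$ is a kfl sheaf, so is $E$.
\end{proof}

Thus a generalized k\'et log 1-motive is k\'et locally a generalized \'et log 1-motive. It is also a generalized kfl log 1-motive, because a k\'et sheaf which is k\'et locally a kfl sheaf is a kfl sheaf (see the proof of \cite[Lem.~2.2]{zha1}).

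\section{Generalized log 1-motives in the Kummer flat topology}\label{sec3}

\begin{thm}\label{thm:kfl}
Let $S$ be a locally noetherian fs log scheme.
\begin{enumerate}[(1)]
\item A kfl locally constant sheaf of finitely generated abelian groups on $S$ is k\'et locally constant.
\item A kfl log abelian variety over $S$ is a k\'et log abelian variety.
\item Generalized kfl log 1-motives and generalized k\'et log 1-motives over $S$ are the same.
\end{enumerate}
\end{thm}

\subsection{Descent along radicial Kummer covers}\label{sub:radicial}
In this subsection $S=\Spec R$ is strictly local, with closed point $s$ and residue field $k$ of characteristic exponent $p$. Fix a chart $P\to M_S$ with $P\cong\ol M_s$, a power $n$ of $p$, and a strict finite flat map $V\to S_{1/n}$ with $V$ local.

Put $\Lambda=\frac1nP^{\gp}/P^{\gp}$ and $\mu=\Spec\Z[\Lambda]$. The ring $R'$ of $S_{1/n}$ is local and $\Lambda$-graded, with $R'_0=R$. Its maximal ideal $\mathfrak n$ is homogeneous, and $R'/\mathfrak n=k$. The corresponding action of $\mu$ gives
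$$S_{1/n}\times_SS_{1/n}\cong\mu\times S_{1/n}.$$
The group $\mu_k$ is infinitesimal and $k$ is separably closed. Therefore \emph{$V\times_SV$ is local and finite over $S$}. In particular, a descent datum on a constant sheaf for $V\to S$ is trivial, because it is the identity on the diagonal.

\begin{lem}\label{lem:artin}
Suppose that $R$ is artinian.
\begin{enumerate}[(1)]
\item For log 1-motives $N,N'$ over $S$, we have $\Hom(N,N')=\Hom(N_V,N'_V)$.
\item Every descent datum on a log 1-motive for $V\to S$ is effective.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\ell\ne p$ be a prime. Over an artinian local base, the finite \'etale subgroups $G[\ell^i]$ are together schematically dense in a semi-abelian scheme $G$. So a morphism of log 1-motives over such a base is determined by its closed fiber.

(1) The two pull-backs to $V\times_SV$ of a morphism $N_V\to N'_V$ agree on the diagonal, and hence agree. The morphism descends uniquely, because the terms of $N$ and $N'$ are kfl sheaves \cite[Cor.~2.1]{zha1}.

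(2) The lattice descends, as we saw above. The semi-abelian part inherits a descent datum. The map $V\to S_{1/n}$ is a strict finite flat universal homeomorphism, so the semi-abelian part descends to a semi-abelian scheme $G'$ over $S_{1/n}$. The remaining descent datum is an action of $\mu$ on $G'$ which lifts the action on $S_{1/n}$ and respects the group law. The connected group $\mu_k$ acts trivially on each $G'_k[\ell^i]$, and hence on $G'_k$.

We now use the standard argument for descent along a quotient by a diagonalizable group. Every affine open $\Spec D\subset G'$ is $\mu$-stable, since $\mu$ is infinitesimal over $R$. Thus $D$ is a graded flat $R'$-algebra, and $D/\mathfrak nD$ is concentrated in degree $0$. Lift a $k$-basis of $D/\mathfrak nD$ to $D_0$. As $\mathfrak n$ is nilpotent, the lift is an $R'$-basis of $D$, and hence an $R$-basis of $D_0$. So $D=D_0\otimes_RR'$.

The schemes $\Spec D_0$ glue to a flat $S$-scheme $G$ with an equivariant isomorphism $G\times_SS_{1/n}\cong G'$. The group law descends by taking degree $0$ parts. Since $G_k=G'_k$ and $R$ is artinian, $G$ is an extension of an abelian scheme by a torus. Finally, the map from the lattice to $G_{\log}$ descends because $G_{\log}$ is a kfl sheaf.
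\end{proof}

\begin{prop}\label{prop:descent}
Suppose that $R$ is excellent. Then every descent datum on a log abelian variety $C$ for $V\to S$ is effective.
\end{prop}
\begin{proof}
By Lemma \ref{lem:approx} we may assume that $R$ is complete. As $V$ is strictly local, $C$ has a polarization. We do not assume that it respects the descent datum.

By (A2) and Lemma \ref{lem:artin}, the log 1-motives of the $C\times_SS_m$ descend to a compatible system $(N_m)$ over the $S_m$. By Lemma \ref{lem:artin}\,(1), the polarization gives compatible morphisms $N_m\to N_m^*$. These are polarizations, since the defining conditions can be tested over $V$. For positivity, this uses $P=P^{\gp}\cap\frac1nP$.

By (A2) and (A4), the system $(N_m)$ comes from a log abelian variety $A$ over $S$. The formal completions of $A_V$ and $C$ are isomorphic, compatibly with the descent data. By (A4) over $V$, this isomorphism comes from an isomorphism $A_V\cong C$. By (A4) over $V\times_SV$, the latter respects the descent data.
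\end{proof}

\subsection{Proof of Theorem \ref{thm:kfl}}
\begin{proof}
Let $F$ be a sheaf as in (1) or (2), and let $s$ be a geometric point of $S$. Working \'etale locally, we assume that $S$ is affine with a chart $P\cong\ol M_s$. Every kfl cover of $S$ is refined by a composite $V\to S_{1/n}\to S$ whose first map is a strict fppf cover \cite[2.15, 2.16]{niz}. Choose such a $V$, affine, so that $F_V$ is constant on each connected component, or is a polarizable log abelian variety.

The sheaf $F$ is determined by the descent datum on $F_V$. By (A3), and its evident analogue for constant sheaves, these data are defined over a finitely generated $\Z[P]$-algebra. So we may assume that $S$ is of finite type over $\Z$. Again by (A3), it suffices to treat the strict localization at $s$, which is excellent.

Write $n=n'p^r$ with $n'$ prime to $p$. Replace $S$ by its k\'et cover $S_{1/n'}$, so that $n$ becomes a power of $p$. Since $S_{1/n}$ is henselian, we can refine $V$ to a local scheme which is finite and flat over $S_{1/n}$ \cite[IV, 17.16.2, 18.5.11]{ega}. We are now in the situation of Subsection \ref{sub:radicial}, and (1) and (2) follow.

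For (3), take a generalized kfl log 1-motive. By (1) and (2), there is a k\'et cover on which $X$ and $Y$ are lattices and $A$ is a log abelian variety. On that cover, \eqref{eq:E} is exact for the \'etale topology by Lemma \ref{lem:top}. So it is exact for the k\'et topology on $S$. The converse was noted after that lemma.
\end{proof}

\section{Extending tamely ramified 1-motives into generalized log 1-motives}\label{sec4}
Except in Lemma \ref{lem:periods}, $S$ is now log regular and $U=S^\circ$. We often use Raynaud's theorem that, over a normal noetherian base, homomorphisms of semi-abelian schemes extend uniquely from a dense open subset \cite[I.2.7]{fc}. The same holds for homomorphisms of lattices.

\begin{thm}\label{thm:main}
Let $\tau$ be k\'et or kfl. The functor $M\mapsto M^\circ$ is an equivalence from generalized $\tau$ log 1-motives over $S$ to tamely ramified 1-motives over $U$. It restricts to an equivalence from the $\tau$ log 1-motives of \cite[Def.~2.6, Rmk.~3.2]{zha1} to the strict tamely ramified 1-motives.
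\end{thm}

We treat separately the extension classes, the morphisms, and the abelian part.

\subsection{Extending torsors and extensions}
The following lemma is a form of the known description of the class group of a log regular local ring. We include a proof, which uses the Cox construction from toric geometry.

\begin{lem}\label{lem:pic}
Let $V$ be log regular and $T$ a torus over $V$. Restriction is an equivalence from \'etale $T_{\log}$-torsors on $V$ to $T$-torsors on $V^\circ$.
\end{lem}
\begin{proof}
By \'etale descent we may take $T=\Gm$. Since $M_V^{\gp}=j_*\cO^\times$, it suffices to show that $\mathrm{Pic}(V^\circ)=0$ when $V=\Spec R$ is strictly local.

Choose a chart $P\cong\ol M_v$ at the closed point. A generating set of $\Hom(P,\N)$ gives an embedding $P\subset\N^d$ such that $P=P^{\gp}\cap\N^d$ and $\Lambda=\Z^d/P^{\gp}$ is torsion free. The ring $R'=R\otimes_{\Z[P]}\Z[\N^d]$ is $\Lambda$-graded, with $R'_0=R$. Its spectrum is log smooth over $V$ and has a free chart, so $R'$ is regular. Every proper homogeneous ideal lies in the maximal ideal $\mathfrak m\oplus\bigoplus_{\chi\ne0}R'_\chi$.

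Extend a line bundle on $V^\circ$ to a finite $R$-module $L$. The double dual of $L\otimes_RR'$ is graded and reflexive of rank one, hence invertible. By the graded Nakayama lemma it has a homogeneous basis element. Over $V^\circ$ the ring $R'$ becomes the group algebra of $\Lambda$. There we can multiply this element by a monomial to bring it into degree $0$, and it then trivializes $L|_{V^\circ}$.
\end{proof}

\begin{lem}\label{lem:atlas}
Let $A$ be a log abelian variety over $S$. There is an epimorphism $V\to A$ of \'etale sheaves such that $V$ and all fiber powers $V\times_A\dots\times_AV$ are log smooth $S$-schemes.
\end{lem}
\begin{proof}
This is a variant of the models of \cite{kkn4}. Working \'etale locally, we assume that \eqref{eq:lav} exists, and that the pairing lifts to $X\times Y\to P^{\gp}$ for a chart $P$ of $S$.

Consider the fs submonoids $P'\subset P^{\gp}\oplus X$ which contain $P$ and have the following property: for every $x\in X$ there are $y,y'\in Y$ with $x-\langle x,y\rangle\in P'$ and $\langle x,y'\rangle-x\in P'$. Then $P'^{\gp}=P^{\gp}\oplus X$, so
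$$V_{P'}=S\times_{\Spec\Z[P]}\Spec\Z[P']$$
is log smooth over $S$. The tautological map $X\to\Gb$ on $V_{P'}$ is bounded and defines $V_{P'}\to Q$.

These maps cover $Q$. Indeed, a section of $Q$ over $W$ lifts, near a geometric point $w$, to a map $X\to M_W^{\gp}$. Take for $P'$ the inverse image of $\ol M_w$ under $P^{\gp}\oplus X\to\ol M_w^{\gp}$. It is fs, and has the required property by boundedness. Being finitely generated, it maps to $M_W$ near $w$. So the section factors through $V_{P'}$ near $w$.

Let $V'$ be an \'etale cover of $\coprod V_{P'}$ which trivializes the $G$-torsor $A\to Q$. Put $V=V'\times_QA\cong V'\times_SG$. Sections of $Q$ are unchanged by strict nilpotent thickenings, and $V'$ is log smooth over $S$. Hence $V'\to Q$ is formally log smooth, and so is $V\to A$. The fiber powers of $V$ over $A$ are therefore formally log smooth over $S$. Since $A$ has finite diagonal, they are log schemes locally of finite type over $S$, and so they are log smooth.
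\end{proof}

\begin{prop}\label{prop:ext}
Let $A$ be a log abelian variety and $T$ a torus over $S$. Restriction is an equivalence from the groupoid of extensions of $A$ by $T_{\log}$ to the groupoid of extensions of $A^\circ$ by $T^\circ$.
\end{prop}
\begin{proof}
Take $V\to A$ as in Lemma \ref{lem:atlas}. For each $r$, the \v Cech nerve of $V^r\to A^r$ consists of log regular schemes. Its restriction is the \v Cech nerve of the epimorphism $(V^\circ)^r\to(A^\circ)^r$. By Lemma \ref{lem:pic} and descent, $T_{\log}$-torsors on $A^r$ are equivalent to $T^\circ$-torsors on $(A^\circ)^r$.

A commutative extension of $A$ is a torsor $L$ on $A$ together with an isomorphism $m^*L\cong p_1^*L+p_2^*L$ on $A^2$, subject to associativity on $A^3$ and commutativity on $A^2$ \cite[Exp.~VII, \S1]{sga7}. The cases $r=1,2,3$ therefore give the result.
\end{proof}

\subsection{Extending sections and morphisms}
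\begin{prop}\label{prop:neron}
Let $E$ be an extension of a log abelian variety $A$ by $T_{\log}$, with $T$ a torus. For every log regular $V$ over $S$, the map $E(V)\to E(V^\circ)$ is bijective.
\end{prop}
\begin{proof}
By Lemma \ref{lem:pic}, applied to the fibers of $E\to A$, it suffices to treat $E=A$. Write $A=D^*$ with $D=A^*$. We claim that $D^*(V)=\Ext^1(D_V,\Gml)$ for every log regular $V$. Granting this, Proposition \ref{prop:ext} identifies both $A(V)$ and $A(V^\circ)$ with $\Ext^1((D_V)^\circ,\Gm)$, which proves the proposition.

Let $\ol X\times\ol Y\to\Gb$ be the pairing of $D$. By (A6), we must show that any $\psi\colon\ol Y\to\Gb$ defined near a geometric point $v$ of $V$ is bounded at $v$. Put $P=\ol M_v$. A polarization gives $\varphi\colon\ol Y_v\to\ol X_v$ with finite cokernel, such that $b(y,y')=\langle\varphi(y),y'\rangle$ is symmetric and $b(y,y)\in P$.

Fix $y\in\ol Y_v$, and let $F$ be the smallest face of $P$ containing $b(y,y)$. If $h\colon P\to\N$ kills $F$, then $h\circ b$ is positive semi-definite and vanishes at $(y,y)$. Hence $h(b(y',y))=0$ for all $y'$. Such maps $h$ separate the elements of $P^{\gp}/F^{\gp}$. It follows that $\langle x,y\rangle\in F^{\gp}$ for all $x\in\ol X_v$.

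By log regularity, $v$ has a generization $v'$ with $\ol M_{v'}=P/F$. We have just shown that $y$ maps to $0$ in $\ol Y_{v'}$. Therefore $\psi(y)\in F^{\gp}$. By the choice of $F$, for large $m$ we get
$$\langle-m\varphi(y),y\rangle\le\psi(y)\le\langle m\varphi(y),y\rangle .$$
This proves the claim.
\end{proof}

\begin{prop}\label{prop:ff}
For generalized \'et log 1-motives $M=[Y\to E]$ and $M'=[Y'\to E']$ over $S$, the map $\Hom(M,M')\to\Hom(M^\circ,M'^\circ)$ is bijective. Moreover, every homomorphism $E\to E'$ restricts on $T_{\log}$ to the map induced by a homomorphism of tori $T\to T'$.
\end{prop}
\begin{proof}
Take $V\to A$ as in Lemma \ref{lem:atlas}. The morphisms of sheaves $A\to A'$ form the equalizer of $A'(V)\rightrightarrows A'(V\times_AV)$. By Proposition \ref{prop:neron}, they correspond bijectively to the morphisms $A^\circ\to A'^\circ$. The same holds with $A^2$ in place of $A$. Hence $\Hom(A,A')=\Hom(A^\circ,A'^\circ)$.

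A homomorphism $f^\circ\colon E^\circ\to E'^\circ$ induces maps on the tori and on the abelian quotients. These extend to $f_t\colon T\to T'$ and $f_a\colon A\to A'$. Now $f^\circ$ amounts to an isomorphism over $U$ between the extensions $f_{t*}E$ and $f_a^*E'$ of $A$ by $T'_{\log}$. By Proposition \ref{prop:ext} it extends to a homomorphism $f\colon E\to E'$ of the asserted form.

For uniqueness, note that $\Gml$ is covered by $\Spec\Z[\N^2]$ through $(a,b)\mapsto a/b$. Together with Lemma \ref{lem:atlas}, this shows that $E$ is covered by log smooth $S$-schemes. By Proposition \ref{prop:neron}, a morphism $E\to E'$ is then determined by its restriction.

Finally, $\Hom(Y,Y')=\Hom(Y^\circ,Y'^\circ)$ by normality. Also $\Hom(Y,E')=\Hom(Y^\circ,E'^\circ)$, by Proposition \ref{prop:neron} applied \'etale locally. So the two components of a morphism extend uniquely and still commute with the differentials.
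\end{proof}

\subsection{Extending the abelian part}
We first give a description of principally polarized log 1-motives. Let $\tilde G$ be an extension, over a log scheme $W$, of an abelian scheme $B$ by a split torus with character group $X$. It is given by a map $c\colon X\to B^\vee$. Consider a principally polarized log 1-motive with semi-abelian part $\tilde G$, and identify its lattice with $X$ through the polarization.

By the description of objects and morphisms in \cite[\S2.5]{zha1}, this log 1-motive is given by a pair $(\lambda,\sigma)$. Here $\lambda$ is a principal polarization of $B$. The datum $\sigma$ is a symmetric trivialization of the push-out to $\Gml$ of $(\lambda^{-1}c\times c)^*\mathcal P$, where $\mathcal P$ is the Poincar\'e biextension. If $\sigma_0$ is a symmetric trivialization of $(\lambda^{-1}c\times c)^*\mathcal P$ itself, then $\sigma=\sigma_0q$ for a symmetric bilinear form
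$$q\colon X\times X\to\Gamma(W,M_W^{\gp}).$$
The only further condition is that $q$ be \emph{positive}: for $x\ne0$, the element $q(x,x)$ is a non-unit of $M_W$ at every point.

Suppose that $\tilde G,\lambda,\sigma_0,q$ are given over a complete local base, and that $q$ is positive at the closed point. Then (A2) and (A4) produce a log abelian variety $A(q)$. By (A4), its formation commutes with local base change between complete local bases.

The next lemma is a form of the period construction of \cite[Ch.~II]{fc}. We derive it from (A5), which makes the comparison with $A(q)$ direct.

\begin{lem}\label{lem:periods}
Let $S=\Spec R$ with $(R,\mathfrak m)$ complete, normal and strictly henselian. Let $U\subset S$ be a dense open subset, and $\ell\ge3$ a prime invertible in $R$. Let $G$ be a semi-abelian scheme over $S$ such that $G_U$ is a principally polarized abelian scheme with level $\ell$ structure. Let $\tilde G$ be its Raynaud extension \cite[II.1]{fc}, so that $\tilde G_{S_m}=G_{S_m}$ for all $m$.

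Then there are $\lambda$ and $\sigma_0$ over $S$ as above, and a symmetric form $q\colon X\times X\to\cO(U)^\times$, with the following properties.
\begin{enumerate}[(1)]
\item $q(x,x)\in\mathfrak m$ for all $x\ne0$.
\item Let $R\to O$ be a local map to a complete discrete valuation ring whose generic point $\Spec L$ maps to $U$. Give $\Spec O$ its canonical log structure. Then $A(q)$, formed over $O$, has generic fiber $G_L$.
\end{enumerate}
\end{lem}
\begin{proof}
The closure of the graph of $U\to\mathcal M$ is proper over $S$. By \cite[5.7.12]{rg} and normalization, it is dominated by a normal integral scheme $Z$ which is proper over $S$ and equal to $U$ over $U$. Thus $\Gamma(Z,\cO)=R$. Put $Z_m=Z\times_SS_m$.

Give $Z$ the log structure pulled back from $\mathcal M$. It is trivial over $U$. Let $C$ be the pull-back of the universal log abelian variety. Its semi-abelian part extends $G_U$, so it is $G_Z$ by Raynaud's theorem. By (A2), the $C_{Z_m}$ come from compatible principally polarized log 1-motives with semi-abelian parts $\tilde G_{Z_m}$.

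The polarizations of the $B_{Z_m}$ algebraize to a map $B_Z\to B_Z^\vee$ \cite[III, 5.4.1]{ega}. Its restriction to $U$ extends to $\lambda\colon B\to B^\vee$ over $S$, and $\lambda_Z$ is the given map. This $\lambda$ is a principal polarization, since it is one at the closed point. As $S$ is local, $\sigma_0$ exists. Indeed, for a basis $(x_a)$ of $X$, trivialize the fibers over $(x_a,x_b)$ for $a\le b$ and extend by symmetry and bilinearity.

We obtain compatible positive forms with values in $\Gamma(Z_m,M^{\gp})$. Now
$$\Gamma(Z,M^{\gp})=\varprojlim_m\Gamma(Z_m,M^{\gp}).$$
To see this, note that $\Gamma(Z,\ol M^{\gp})=\Gamma(Z_0,\ol M^{\gp})$ by proper base change. The lifts of a section of $\ol M^{\gp}$ form a $\Gm$-torsor, and a formal trivialization of such a torsor algebraizes. So the forms come from a form $q_Z$ on $Z$. Let $q$ be its restriction to $U$.

For $x\ne0$, the section $q_Z(x,x)$ lies in $M_Z$ near $Z_0$, and hence everywhere by properness. Its image in $\Gamma(Z,\cO)=R$ vanishes at the points of $Z_0$ and equals $q(x,x)$. This proves (1).

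In (2), the map $\Spec O\to S$ lifts to a morphism of log schemes $\Spec O\to Z$. Under it, $q_Z$ pulls back to $q$ in $\Gamma(\Spec O,M^{\gp})=L^\times$. So $C_O$ and $A(q)$ have the same formal completion. They are isomorphic by (A4), and $C_L=G_L$.
\end{proof}

\begin{prop}\label{prop:exist}
Let $S$ be log regular, and let $G$ be a semi-abelian scheme over $S$ with $G_U$ abelian. Then, k\'et locally on $S$, there is a log abelian variety $A$ with $A^\circ\cong G_U$.
\end{prop}
\begin{proof}
By (A3) we may assume that $S=\Spec R$ is strictly local.

\emph{Step 1: polarization and level structure.} Since $S$ is normal, $G_U$ is polarizable \cite[XI.1.4]{ray}, and its dual extends to a semi-abelian scheme over $S$ \cite[IV.7.1]{mb}. By Zarhin's trick, $(G_U\times G_U^\vee)^4$ has a principal polarization. Suppose that this product extends to a log abelian variety. Then the projector onto a factor $G_U$ extends by Proposition \ref{prop:ff}, and Lemma \ref{lem:summand} gives an extension of $G_U$. So we may assume that $G_U$ is principally polarized.

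Fix a prime $\ell\ge3$ invertible in $R$. At the generic points of $S\setminus U$, inertia acts unipotently on $G_U[\ell]$ \cite[Exp.~IX, 3.5]{sga7}, and hence tamely. By logarithmic purity \cite[Thm.~7.6]{ill}, $G_U[\ell]$ becomes constant on a finite k\'et cover of $S$. So we may also assume that $G_U$ has a level $\ell$ structure.

\emph{Step 2: construction over a complete ring.} Choose a chart $P\cong\ol M_s$ at the closed point. Let $t\in R$ be the image of an interior element of $P$. Then $U=\Spec R[1/t]$ and $R[1/t]^\times=R^\times\times P^{\gp}$.

Write $R=\varinjlim R_i$, where the $R_i$ are the strict localizations of the normal finitely generated subrings of $R$ containing the image of $P$. They are excellent, and the transition maps are local. Give them the log structure defined by $P$. For some $i$, the scheme $G$ is defined over $R_i$, and it is a principally polarized abelian scheme with level structure over $R_i[1/t]$. Apply Lemma \ref{lem:periods} over $\hat R_i$. We get $\lambda$, $\sigma_0$, and $q$ with values in $\hat R_i[1/t]^\times$.

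Prime ideals of the excellent henselian ring $R_i$ remain prime in $\hat R_i$ \cite[IV, 18.9.2]{ega}. So the divisor of an element of $\hat R_i[1/t]^\times$ comes from a divisor on $\Spec R_i$, which is principal by faithful flatness. Thus
$$\hat R_i[1/t]^\times=\hat R_i^\times\cdot R_i[1/t]^\times .$$
Each element of $R_i[1/t]^\times$ is a unit times a Laurent monomial in $R$, and hence in $R_j$ for large $j$. For such $j$, the form $q$ therefore lifts to a symmetric form
$$q'\colon X\times X\to\hat R_j^\times\times P^{\gp}=\Gamma(\Spec\hat R_j,M^{\gp}).$$
For $x\ne0$, the image of $q'(x,x)$ in $\hat R[1/t]$ lies in the maximal ideal of $\hat R$, by Lemma \ref{lem:periods}\,(1). Since $\hat R$ is log regular, the $P^{\gp}$-component of $q'(x,x)$ lies in $P\setminus\{0\}$. So $q'$ is positive at the closed point. We obtain $\hat A=A(q')$ over $\hat R_j$.

\emph{Step 3: comparison with $G$.} Choose an injective local map from $\hat R_j$ to a complete discrete valuation ring. By Lemma \ref{lem:periods}\,(2), $\hat A$ and $G$ are isomorphic over its fraction field. Hence their generic fibers over $\hat R_j$ are geometrically isomorphic.

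By (A1), $\hat A[\ell]$ is constant over $(\Spec\hat R_j)_{1/n}$ for some $n$ invertible in $R$. Put $W=((\Spec R_j)_{1/n})^\circ$ and $W'=W\otimes_{R_j}\hat R_j$. The scheme $W'$ is finite \'etale over $\Spec\hat R_j[1/t]$, so it is normal.

At a generic point of $W'$, the Galois group acts on the geometric homomorphisms from $\hat A$ to $G$ through a finite group. This action is trivial modulo $\ell$, because both $\ell$-torsion groups are constant. Since $\ell\ge3$, it is trivial by Minkowski's lemma. Thus $\hat A$ and $G$ are isomorphic at the generic points of $W'$, and hence over $W'$ by Raynaud's theorem.

Lemma \ref{lem:approx} now gives a log abelian variety over $R_j$ which is isomorphic to $G$ over $W$. Its pull-back to the k\'et cover $S_{1/n}$ is the required $A$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\begin{proof}
By Theorem \ref{thm:kfl}, we may take $\tau$ to be k\'et in the first assertion. A k\'et cover $S'\to S$ is log regular, and $S'^\circ=S'\times_SU$ is an \'etale cover of $U$.

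\emph{Step 1: the functor is well defined and fully faithful.} A generalized k\'et log 1-motive $M$ becomes a generalized \'et log 1-motive on some k\'et cover $S'$. Over $S'^\circ$, its log abelian variety coincides with its semi-abelian part and is an abelian scheme. So $M^\circ$ is \'etale locally a 1-motive. It is then a 1-motive by descent, since abelian algebraic spaces are schemes \cite[I.1.9]{fc}. The same description shows that $M^\circ$ is tamely ramified. Full faithfulness is k\'et local, so it follows from Proposition \ref{prop:ff}.

\emph{Step 2: the functor is essentially surjective.} Let $M_U=[Y_U\to G_U]$ be tamely ramified. By Proposition \ref{prop:exist}, there is a k\'et cover $S'$ on which $Y_U$, $T_U$ and $A_U$ extend to a lattice $Y$, a torus $T$ and a log abelian variety $A$. By Proposition \ref{prop:ext}, $G_U$ extends over $S'$ to an extension $E$ of $A$ by $T_{\log}$. By Proposition \ref{prop:neron}, the differential extends to $Y\to E$.

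Apply Proposition \ref{prop:ff} over $S'\times_SS'$ and $S'\times_SS'\times_SS'$. The descent datum on the pull-back of $M_U$ extends uniquely to a descent datum on $[Y\to E]$. It induces descent data on $A$ and on the character lattice of $T$. Gluing k\'et sheaves gives a generalized k\'et log 1-motive $M$ with $M^\circ\cong M_U$.

\emph{Step 3: the strict case.} Let $M=[Y\to G_{\log}]$ be a $\tau$ log 1-motive in the sense of \cite{zha1}. Its abelian part $B$ is $\tau$-locally an abelian scheme. We first check our polarizability convention. Over a strict localization of $S$ with chart $P\cong\ol M_s$, fppf descent shows that $B$ is an abelian scheme over some $S_{1/n}$. This log scheme is log regular, hence normal, so $B$ is polarizable there. The polarization spreads out.

Thus $M$ is a generalized kfl log 1-motive. By Theorem \ref{thm:kfl}, $B$ is k\'et locally a log abelian variety of toric rank $0$, that is, an abelian scheme. So $M^\circ$ is strict.

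Conversely, let $M_U$ be strict. In Step 2 we can take $A$ to be an abelian scheme. The map from the character lattice to the dual abelian scheme which defines $G_U$ extends over $S'$, by Proposition \ref{prop:neron}. It defines an extension $G$ of $A$ by $T$, and we can take $E=G_{\log}$. The descent datum preserves $G$ by \cite[Prop.~2.5]{kkn2}. Hence $M$ is a k\'et log 1-motive, and so also a kfl log 1-motive.
\end{proof}

\section{Tame and wild ramification}\label{sec5}

\begin{proof}[Proof of Corollary \ref{cor1.1}]
(1) By Theorem \ref{thm:main}, we must compare the stated condition with Definition \ref{defn:tame}. We may work over the strict localization at $s$, whose k\'et covers are refined by tamely ramified extensions.

Suppose that $M_U$ is tamely ramified. Then wild inertia acts unipotently on $T_\ell(M_U)$ \cite[Exp.~IX, 3.5]{sga7}. Its image is finite, since its pro-order is prime to $\ell$. So it acts trivially.

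Conversely, suppose that it acts trivially. Then $Y_U$, the character lattice of $T_U$, and $A_U[\ell^2]$ become constant over a tamely ramified extension. Over that extension $A_U$ has semi-abelian reduction, by Raynaud's criterion \cite[Exp.~IX, 4.7]{sga7}.

(2) Lattices over the normal scheme $U$ have finite monodromy. By Abhyankar's lemma, $Y_U$, the character lattice of $T_U$, and $A_U[3]$ become constant k\'et locally. The cover can be chosen smooth with normal crossings boundary. On it, $A_U$ has semi-abelian reduction at the generic points of the boundary, by Raynaud's criterion. In characteristic $0$ it therefore extends to a semi-abelian scheme \cite[V.6.7]{fc}. So $M_U$ is tamely ramified, and Theorem \ref{thm:main} applies.

(3) Let $K$ be the field, $\pi$ a uniformizer, and $p$ the residue characteristic. The extension $L=K[z]/(z^p+\pi z+\pi)$ is separable and totally ramified of degree $p$. Let $C$ be an elliptic curve over $K$ with good reduction, and let $A_K$ be the Weil restriction of $C_L$ to $K$. Over a Galois closure of $L$ it becomes a product of $p$ copies of $C$, so it has potentially good reduction. For $\ell\ne p$ we have
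$$T_\ell(A_K)=T_\ell(C)\otimes\Z[\Hom_K(L,\ol K)],$$
and wild inertia acts non-trivially on this module. By (1) and Theorem \ref{thm:main}, the strict 1-motive $[0\to A_K]$ has no extension of either kind.
\end{proof}

Part (3) does not depend on our polarizability convention. Suppose that a kfl sheaf $F$ is only kfl locally a weak log abelian variety in the sense of \cite{kkn4}. Then each $F[\ell^i]$ is kfl locally constant by \cite[Prop.~18.1]{kkn4}. By Theorem \ref{thm:kfl}\,(1), the Tate module of $F^\circ$ is tamely ramified, so $F$ cannot extend $A_K$.

\end{document}
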